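\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\UU}{\mathbb{U}}

\begin{document}
\title[Locally finite bicrossed products]
{Locally finite bicrossed products. Applications to the
Kegel--Wielandt problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20F50, 20E32, 20D40, 20F67, 17B65}
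\keywords{The factorization problem, bicrossed products, locally finite
groups and Lie algebras, Hall's universal group}

\begin{abstract}
Let $p$ and $q$ be distinct primes. Hall's universal locally finite group is
shown to be a bicrossed product of a $p$-group and a metabelian $q$-group of
finite exponent. Thus a locally finite product of two locally nilpotent
groups need not be locally soluble: it can be simple and contain every
countable locally finite group. This is a special case of a general theorem.
Any two countable locally finite groups which avoid certain relations, of
length at most $4$ and $3$ respectively, have a bicrossed product that is
simple and locally finite. Both factors may be $p$-groups for the same $p$.
The tool is an extension theorem for partial factorizations of finite groups,
proved by means of square complexes and Agol's theorem. The corresponding
problem for Lie algebras is also solved: over every field there is a simple
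locally finite Lie algebra which is a bicrossed product of two locally
nilpotent ones.
\end{abstract}

\maketitle

\section*{Introduction}
Products of nilpotent groups have been studied since Burnside proved that a
finite product of a $p$-group and a $q$-group is soluble. Wielandt \cite{Wie}
and Kegel \cite{Keg61} extended this to every finite product $G = AB$ of two
nilpotent subgroups, and their theorem is one of the foundations of the
theory of factorized groups \cite{AFG}. Its analogue for finite dimensional
Lie algebras is due to Goto \cite{Goto} in characteristic $0$, to Panyukov
\cite{Pan} in odd characteristic and, in characteristic greater than $5$,
also to Zusmanovich \cite{Zus}. Many theorems on finite groups pass to
locally finite groups once the word ``locally'' is inserted. We are concerned
with whether this one does:

\textbf{Kegel--Wielandt problem for locally finite groups.} \textit{Let
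$G = AB$ be a locally finite group which is the product of two locally
nilpotent subgroups. Is $G$ locally soluble? Is this true at least when $A$
is a $p$-group and $B$ is a $q$-group, for primes $p$ and $q$?}

The finite theorem does not apply directly, because a finite subgroup of $G$
need not lie in a finite subgroup that inherits the factorization. Kegel
\cite{Keg65} obtained a positive answer for linear groups, and locally finite
products of locally nilpotent groups were studied under further hypotheses by
Franciosi, de Giovanni and Sysak \cite{FGS}. The closest negative results
known to us are the following. Sysak \cite{Sys} constructed locally soluble
products of two $p$-groups which are not $p$-groups. Suchkov \cite{Suc} found
a product of two locally finite groups which is not periodic. Very recently
Li, Nasybullov and Gong \cite{LNG} constructed finite $2$-groups of unbounded
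derived length, each the product of an abelian group and a group of class
$2$. The restricted direct product of their groups is a non-soluble product
of two nilpotent groups, but it is locally nilpotent. None of these examples
decides the problem, which to our knowledge has remained open.

We answer both questions in the negative, for every choice of $p$ and $q$.
The group $G$ can be infinite and simple while one factor is metabelian of
finite exponent. For $p \neq q$ it can be Hall's universal group $\UU$, which
contains every countable locally finite group. We also treat the parallel
question:

\textbf{Kegel--Wielandt problem for locally finite Lie algebras.} \textit{Let
$L = \mathfrak{a} + \mathfrak{b}$ be a locally finite Lie algebra, over a
field of characteristic different from $2$, which is the sum of two locally
nilpotent subalgebras. Is $L$ locally soluble?}

Honda and Sakamoto \cite{HS} gave a positive answer for a subclass of the
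locally finite Lie algebras. We show that the general answer is negative over
every field.

Our point of view has a parallel in the work of Agore and Militaru \cite{AM} on
Leibniz algebras. There the factorization problem is treated as a case of the
\emph{extending structures problem}: the factors are prescribed and the
ambient multiplication is the unknown. Their \emph{flag extending structures}
are then built recursively from a single elementary step. We use a similar
scheme, although we need none of their formulas. By the Kegel--Wielandt
theorem, our recursion cannot run through factorized finite groups. We
therefore extend \emph{partial} factorizations, and the elementary step makes
one more element $g$ a product $ab$. Imposing one relation at a time and
passing to a limit is a familiar device; see for instance \cite{RST}. Here
the group must in addition be finite after each step. The observation which
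makes this possible is that the relation $g = ab$ is carried by a single
square in a negatively curved complex of finite groups. Finite quotients then
come from Agol's theorem \cite{Agol}. Residual finiteness of groups of this
kind goes back to Wise's work on polygons of finite groups \cite{Wise}.

Here is the plan. Section~\ref{se:prel} states the results that we quote.
Section~\ref{se:ext} introduces partial factorizations and $m$-ample groups,
and Theorem~\ref{th:step} carries out the elementary step.
Section~\ref{se:main} contains the main result, Theorem~\ref{th:main}: a
$4$-ample group and a $3$-ample group always have a simple locally finite
bicrossed product, and $\UU$ is such a product exactly when no prime occurs
as an element order in both. Two examples of ample groups then give the
answer to the first problem in Corollary~\ref{co:KW}. Section~\ref{se:lie},
which is elementary and independent of the group case, answers the second
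problem in Theorem~\ref{th:lie}.

\section{Preliminaries}\label{se:prel}
A group is \emph{locally finite} (locally nilpotent, locally soluble) if all
its finitely generated subgroups are finite (nilpotent, soluble). The same
terms are used for algebras, with ``finite dimensional'' in place of
``finite''. A locally finite $p$-group is locally nilpotent. We write
$\pi(A)$ for the set of primes which are orders of elements of $A$.

A group $G$ is a \emph{bicrossed product} of $A$ and $B$ if it contains
copies of $A$ and $B$ with $G = AB$ and $A \cap B = 1$. Such factorizations
correspond to matched pairs of groups through the rule
$ba = (b \triangleright a)(b \triangleleft a)$; see \cite{Tak}. Likewise, a
Lie algebra is a bicrossed product of two subalgebras if it is their direct
sum as a vector space; see \cite[Section 4]{AM}. In a bicrossed product of
groups we have
\begin{equation}\label{eq:sep}
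A \cap gBg^{-1} = 1 \qquad \text{for all } g \in G,
\end{equation}
since for $g = ab$ this intersection equals $a (A \cap B) a^{-1}$.

Graphs may be disconnected and may have loops and multiple edges. The
\emph{girth} is the least length of a cycle; a loop has length $1$ and a
double edge has length $2$. For complexes of groups, their fundamental groups
and their local developments we follow \cite[Chapter III.$\mathcal{C}$]{BH}.
The next statement is \cite[Theorem III.$\mathcal{C}$.4.17]{BH}, combined
with the link condition of \cite[Chapter II.5]{BH}, in the case that we need.

\begin{theorem}\label{th:dev}
Let $Y$ be a finite connected complex obtained from Euclidean unit squares by
gluing sides isometrically. Consider a complex of groups over $Y$ with
trivial face groups and fundamental group $\Gamma$. Assume that the link of
each vertex in its local development has girth at least $4$. Then the complex
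of groups is developable. Thus the local groups embed in $\Gamma$, and
$\Gamma$ acts on a ${\rm CAT}(0)$ square complex $X$ with quotient $Y$. The
stabilizers of the cells of $X$ are the conjugates of the corresponding local
groups, and the vertex links of $X$ are those of the local developments.
\end{theorem}

A group is \emph{conjugacy separable} if any two non-conjugate elements have
non-conjugate images in some finite quotient. Such a group is residually
finite. The first assertion below is \cite[Theorem 1.1]{Agol} and the second
is the main theorem of \cite{MZ}.

\begin{theorem}\label{th:agol}
A word hyperbolic group acting properly and cocompactly on a ${\rm CAT}(0)$
cube complex is virtually compact special. A virtually compact special word
hyperbolic group is conjugacy separable.
\end{theorem}

Two classical facts will also be used. By \cite{Hall}, there is up to
isomorphism exactly one countable locally finite group $\UU$ in which every
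finite group embeds and any two isomorphic finite subgroups are conjugate.
This is \emph{Hall's universal group}; it is simple and contains every
countable locally finite group. By \cite{Gru}, the free product of a finite
$p$-group and an infinite cyclic group is residually a finite $p$-group.

\section{Extending partial factorizations}\label{se:ext}
Throughout this section $A$ and $B$ are countable locally finite groups. We
begin with the condition that will be imposed on them.

\begin{definition}\label{de:ample}
Let $F$ be a finite subgroup of $A$ and $m \geq 1$. An element $a \in A$ is
\emph{$m$-free over $F$} if
\begin{equation}\label{eq:free}
a^{\varepsilon_1} f_1 \, a^{\varepsilon_2} f_2 \cdots f_{r-1} \,
a^{\varepsilon_r} \notin F
\end{equation}
whenever $1 \leq r \leq m$, $\varepsilon_i = \pm 1$, $f_i \in F$, and
$f_i \neq 1$ for every $i$ with $\varepsilon_{i+1} = - \varepsilon_i$. A
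countable locally finite group is \emph{$m$-ample} if it contains an $m$-free
element over each of its finite subgroups.
\end{definition}

An element which is $m$-free over $F$ is also $m$-free over every subgroup of
$F$. For a subgroup $F'$ containing $F$ and $a$, let $\Lambda(F', F, a)$ be
the graph with vertex set $F'/F$ which has, for each $h \in F'$, one edge
joining $hF$ to $haF$.

\begin{lemma}\label{le:girth}
If $a$ is $m$-free over $F$, then $\Lambda(F', F, a)$ has girth at least
$m+1$.
\end{lemma}

\begin{proof}
Consider a cycle of length $r$. If its $i$-th step crosses the edge indexed
by $h$ from $hF$ to $haF$, put $k_i = h$ and $\varepsilon_i = 1$. If it
crosses this edge in the other direction, put $k_i = ha$ and
$\varepsilon_i = -1$. In both cases the step leads from $k_iF$ to
$k_i a^{\varepsilon_i} F$. Hence $k_{i+1} = k_i a^{\varepsilon_i} f_i$ with
$f_i \in F$, for $i < r$. If $\varepsilon_{i+1} = -\varepsilon_i$ and
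$f_i = 1$, then step $i+1$ retraces step $i$, which does not happen in a
cycle. Since the path is closed, the element
$k_1^{-1} k_r a^{\varepsilon_r} = a^{\varepsilon_1} f_1 \cdots f_{r-1}
a^{\varepsilon_r}$ lies in $F$. By \eqref{eq:free}, $r > m$.
\end{proof}

The finite stages of our construction satisfy \eqref{eq:sep}, but they are
not required to be factorized.

\begin{definition}\label{de:partial}
A \emph{partial factorization through $A$ and $B$} is a triple $(G, F, H)$,
where $F \leq A$ and $H \leq B$ are finite subgroups and $G$ is a finite
group with given embeddings of $F$ and $H$, such that
\begin{equation}\label{eq:partial}
F \cap hHh^{-1} = 1 \qquad \text{for all } h \in G.
\end{equation}
An \emph{extension} of $(G, F, H)$ is a partial factorization $(G', F', H')$
with $F \leq F'$ and $H \leq H'$, together with an embedding $G \to G'$ which
agrees on $F$ and on $H$ with the embeddings of $F'$ and $H'$.
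\end{definition}

All these embeddings will be written as inclusions. The following theorem is
the elementary step of the recursion.

\begin{theorem}\label{th:step}
Assume that $A$ is $4$-ample and $B$ is $3$-ample. Let $(G, F, H)$ be a
partial factorization through $A$ and $B$, let $g \in G \setminus FH$, and
let $S \subseteq A$ and $T \subseteq B$ be finite sets. Then there is an
extension $(G', F', H')$ such that $g \in F'H'$, $S \subseteq F'$ and
$T \subseteq H'$.
\end{theorem}

\begin{proof}
Choose $a \in A$ which is $4$-free over $F$ and $b \in B$ which is $3$-free
over $H$. The groups $F' := \langle F, a, S \rangle$ and
$H' := \langle H, b, T \rangle$ are finite. Define
\begin{equation}\label{eq:gamma}
\Gamma := \bigl( F' *_F G *_H H' \bigr) \, / \,
\langle\!\langle \, a b g^{-1} \rangle\!\rangle .
\end{equation}
The group $G'$ will be a finite quotient of $\Gamma$.

\emph{Step 1: $\Gamma$ is the fundamental group of a complex of groups.}
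Take a square with sides $s_1, s_2, s_3, s_4$ in cyclic order, and let $c_i$
be the corner between $s_i$ and $s_{i+1}$, with indices modulo $4$. Fold
$s_1$ onto $s_2$ keeping $c_1$ fixed, and fold $s_3$ onto $s_4$ keeping $c_3$
fixed. The resulting complex $Y$ has three vertices: the image $v_A$ of
$c_1$, the image $v_B$ of $c_3$, and the common image $v_G$ of $c_2$ and
$c_4$. It has an edge $e_A$ from $v_G$ to $v_A$, an edge $e_B$ from $v_G$ to
$v_B$, and one face.

Attach the groups $F'$, $G$, $H'$ to $v_A$, $v_G$, $v_B$, the groups $F$, $H$
to $e_A$, $e_B$, and the trivial group to the face. The structure maps are
the inclusions. Label the corner $c_i$ by the element $\lambda_i$ of its
vertex group, where
$$
\lambda_1 = a, \qquad \lambda_2 = 1, \qquad \lambda_3 = b, \qquad
\lambda_4 = g^{-1}.
$$
The small category without loops associated to $Y$ has four arrows from edges
to vertices, four arrows $s_i$ from the face to edges, and four arrows $c_i$
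from the face to vertices. Each $c_i$ is a composite in exactly two ways,
through $s_i$ and through $s_{i+1}$, and these are all the composable pairs.
Give the first pair the twisting element $1$ and the second the twisting
element $\lambda_i^{-1}$. The axioms of a complex of groups hold, because the
face group is trivial and there are no composable triples.

We compute the fundamental group with respect to the maximal tree formed by
$s_1$ and the four arrows from edges to vertices. These four arrows give the
amalgam $F' *_F G *_H H'$. The remaining generators are the $s_i$ and the
$c_i$, subject to
$$
s_1 = 1, \qquad s_i = c_i, \qquad s_{i+1} = \lambda_i^{-1} c_i .
$$
Eliminating them leaves the single relation
$\lambda_1 \lambda_2 \lambda_3 \lambda_4 = 1$. So the fundamental group is
the group $\Gamma$ of \eqref{eq:gamma}.

\emph{Step 2: the links.}
Let $E_i$ be the group of the edge which is the image of $s_i$, so that
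$E_1 = E_2 = F$ and $E_3 = E_4 = H$. In the local development at a vertex
with group $K$, the vertices of the link are the left cosets in $K$ of the
groups of the incident edges. Each corner $c_i$ at this vertex contributes,
for each $h \in K$, one edge of the link, which joins $hE_i$ to
$h \lambda_i E_{i+1}$.

Thus the link at $v_A$ is $\Lambda(F', F, a)$ and the link at $v_B$ is
$\Lambda(H', H, b)$. By Lemma~\ref{le:girth}, their girths are at least $5$
and at least $4$ respectively. The link at $v_G$ is the bipartite graph on
$G/F \sqcup G/H$ with two edges for each $h \in G$: an edge of the first kind
joining $hF$ to $hH$, and an edge of the second kind joining $hH$ to
$hg^{-1}F$. Suppose that two edges, indexed by $h$ and $h'$, have the same
ends, and put $u = h^{-1}h'$.
\begin{itemize}
\item If both are of the first kind, then $u \in F \cap H$, so $h = h'$ by
\eqref{eq:partial}.
\item If both are of the second kind, then $u \in H \cap g^{-1}Fg$, so again
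$h = h'$.
\item If the edge indexed by $h$ is of the first kind and the other is of the
second kind, then $u \in H$ and $ug^{-1} \in F$. This gives $g \in FH$,
contrary to the hypothesis.
\end{itemize}
So this link is bipartite without multiple edges, and its girth is at least
$4$.

By Theorem~\ref{th:dev}, the groups $F'$, $G$ and $H'$ embed in $\Gamma$, and
$\Gamma$ acts on a ${\rm CAT}(0)$ square complex $X$ with quotient $Y$. The
local groups are finite, so $X$ is locally finite and the action is proper
and cocompact.

\emph{Step 3: $\Gamma$ is word hyperbolic.}
Take a regular quadrilateral in the hyperbolic plane with all angles
$2\pi/5$, and cut it along the two segments joining midpoints of opposite
sides. Each of the four pieces is a quadrilateral with three right angles and
one angle $2\pi/5$, symmetric in the diagonal through its acute corner. Give
each square of $X$ the shape of such a piece, with the acute angle at $c_1$.
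By symmetry $s_1$ and $s_2$ have the same length, and so do $s_3$ and $s_4$.
We obtain a $\Gamma$-invariant piecewise hyperbolic metric on $X$.

A cycle in the link of a vertex over $v_A$ now has length at least
$5 \cdot 2\pi/5 = 2\pi$. A cycle in any other vertex link has length at least
$4 \cdot \pi/2 = 2\pi$. As $X$ is simply connected, the link condition
\cite[Chapter II.5]{BH} shows that the new metric is ${\rm CAT}(-1)$. Hence
$\Gamma$ is word hyperbolic. By Theorem~\ref{th:agol} it is conjugacy
separable.

\emph{Step 4: no element $x \neq 1$ of $F'$ is conjugate in $\Gamma$ to an
element of $H'$.}
Otherwise $x$ fixes a vertex of $X$ over $v_A$ and a vertex over $v_B$, and
hence it fixes the geodesic between them pointwise. Squares have trivial
stabilizers, so this geodesic misses their interiors and is an edge path. Its
first edge lies over $e_A$ and its last edge lies over $e_B$. Therefore it
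contains an edge over $e_A$ followed by an edge over $e_B$, and their common
vertex lies over $v_G$. Translate this vertex to the vertex over $v_G$ whose
stabilizer is $G$. The stabilizers of the two edges become $hFh^{-1}$ and
$h'Hh'^{-1}$ for some $h, h' \in G$, and a conjugate of $x$ lies in both.
This contradicts \eqref{eq:partial}.

\emph{Step 5: the finite quotient.}
For each non-trivial element of $F' \cup G \cup H'$ choose a finite quotient
of $\Gamma$ in which it survives. For each pair of non-trivial elements
$x \in F'$ and $y \in H'$ choose a finite quotient in which their images are
not conjugate. Steps 3 and 4 allow both choices. Let $G'$ be the image of
$\Gamma$ in the direct product of these finitely many finite groups. Then
$F'$, $G$ and $H'$ embed in $G'$, the embeddings agree on $F$ and on $H$, and
$(G', F', H')$ satisfies \eqref{eq:partial}. Finally, $g = ab \in F'H'$.
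\end{proof}

\section{Locally finite bicrossed products. Examples}\label{se:main}
Iterating Theorem~\ref{th:step} produces a locally finite bicrossed product.
To control its isomorphism type we alternate that theorem with a second kind
of extension.

\begin{lemma}\label{le:perm}
Let $(K, F, H)$ be a partial factorization through $A$ and $B$.

$(1)$ Let $\Omega$ be the disjoint union of two copies of the left $K$-set
$K \sqcup K/F$. Then $(\Alt(\Omega), F, H)$ is an extension of $(K, F, H)$.

$(2)$ If $\pi(A) \cap \pi(B) = \emptyset$, then the left regular action makes
$(\Sym(K), F, H)$ an extension of $(K, F, H)$.
\end{lemma}

\begin{proof}
$(1)$ The group $K$ acts faithfully on $\Omega$ by even permutations. Every
element of $F$ has a fixed point in $\Omega$. By \eqref{eq:partial}, a
non-trivial element of $H$ has none, so it is not conjugate in $\Alt(\Omega)$
to an element of $F$.

$(2)$ The orders of $F$ and $H$ are coprime, so \eqref{eq:partial} holds in
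every group containing them.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:main}
Let $A$ be a $4$-ample group and $B$ a $3$-ample group.

$(1)$ There is a bicrossed product of $A$ and $B$ which is the union of a
strictly increasing chain of finite simple alternating groups. In particular,
it is an infinite simple locally finite group containing every finite group.

$(2)$ Hall's universal group $\UU$ is a bicrossed product of $A$ and $B$ if
and only if $\pi(A) \cap \pi(B) = \emptyset$.
\end{theorem}

\begin{proof}
$(1)$ Write $A = \{a_1, a_2, \dots \}$ and $B = \{b_1, b_2, \dots\}$. We
construct partial factorizations $(G_n, F_n, H_n)$, each an extension of the
previous one, such that $G_n \neq F_nH_n$ and
\begin{equation}\label{eq:chain}
G_n \subseteq F_{n+1}H_{n+1}, \qquad a_n \in F_{n+1}, \qquad
b_n \in H_{n+1}.
\end{equation}
Start with $(G_1, F_1, H_1) = (\Alt(5), 1, 1)$. Given $(G_n, F_n, H_n)$, go
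through the finitely many elements $g$ of $G_n$. Whenever $g$ is not in the
product of the two current subgroups, replace the current partial
factorization by the extension which Theorem~\ref{th:step} provides for $g$,
$S = \{a_n\}$ and $T = \{b_n\}$. This happens at least once, since
$G_n \neq F_nH_n$. An element which lies in the product of the two subgroups
still does so after any extension. We thus reach an extension
$(K_n, F_{n+1}, H_{n+1})$ for which \eqref{eq:chain} holds. Let $G_{n+1}$ be
the alternating group obtained from it by Lemma~\ref{le:perm}(1). It contains
$K_n$ properly, so $G_{n+1} \neq F_{n+1}H_{n+1}$ and the recursion continues.

Let $G$ be the union of the groups $G_n$. By \eqref{eq:chain} we have
$A = \bigcup F_n$ and $B = \bigcup H_n$, so the compatible embeddings of the
$F_n$ and the $H_n$ give embeddings of $A$ and $B$ in $G$. Again by
\eqref{eq:chain}, $G = AB$. Since $F_n \cap H_n = 1$ for all $n$, we have
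$A \cap B = 1$. Finally, the union of a chain of simple groups is simple.

$(2)$ Suppose that $\pi(A) \cap \pi(B) = \emptyset$. Repeat the construction
with $G_{n+1} = \Sym(K_n)$, using Lemma~\ref{le:perm}(2). The union $G$ is a
countable locally finite bicrossed product of $A$ and $B$, and it contains
every finite group. We now argue as in \cite{Hall}. Two isomorphic finite
subgroups of $G$ lie in some $K_n$. Both act freely on the set $K_n$, with
the same number of orbits, so they are conjugate in $\Sym(K_n)$. Hence
$G \cong \UU$.

Conversely, suppose that $\UU$ is a bicrossed product of $A$ and $B$. For
each prime $p$, all subgroups of order $p$ in $\UU$ are conjugate. By
\eqref{eq:sep}, $A$ and $B$ cannot both contain one.
\end{proof}

It remains to find ample groups which are locally nilpotent.

\begin{example}\label{ex:P}
For every prime $p$ there is a $4$-ample $p$-group $P$.

Indeed, put $P_0 = 1$ and suppose that the finite $p$-group $P_n$ has been
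defined. In the free product of $P_n$ with an infinite cyclic group
$\langle t \rangle$, consider the non-trivial elements of $P_n$ and the
elements
$$
t^{\varepsilon_1} f_1 \cdots t^{\varepsilon_r} f_r \qquad
(1 \leq r \leq 4, \ \varepsilon_i = \pm 1, \ f_i \in P_n),
$$
where $f_i \neq 1$ whenever $i < r$ and
$\varepsilon_{i+1} = -\varepsilon_i$. These are finitely many elements, and
they are non-trivial by the normal form theorem. By \cite{Gru} they all
survive in a quotient $P_{n+1}$ which is a finite $p$-group. Then $P_n$
embeds in $P_{n+1}$, and the image of $t$ is $4$-free over $P_n$. Every
finite subgroup of $P := \bigcup P_n$ lies in some $P_n$, so $P$ is
$4$-ample.
\end{example}

\begin{example}\label{ex:Q}
For every prime $q$ there is a $3$-ample metabelian $q$-group $Q$ of exponent
dividing $q^2$ if $q \geq 5$, and dividing $q^3$ if $q \leq 3$.

Indeed, put $d = q$ if $q \geq 5$ and $d = q^2$ otherwise, so that
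$d \geq 4$. Let $E$ be the restricted direct product of cyclic groups
$\langle e_1 \rangle, \langle e_2 \rangle, \dots$ of order $d$. Let
$Q := \mathbb{F}_q[E] \rtimes E$ be the restricted wreath product, with
multiplication
$$
(u, x)(u', x') = (u + xu', \, xx').
$$
This group is countable, locally finite and metabelian, and its exponent
divides $qd$. Each finite subgroup lies in
$Q_n := \mathbb{F}_q[E_n] \rtimes E_n$ for some $n$, where
$E_n := \langle e_1, \dots, e_n \rangle$. Put $e := e_{n+1}$ and
$b := (e^2, e)$. We check that $b$ is $3$-free over $Q_n$.

Consider a word in $b$ as in \eqref{eq:free}, with $r \leq 3$, and let
$\sigma = \sum \varepsilon_i$. Its image in $E$ lies in $e^{\sigma}E_n$. If
$\sigma \neq 0$, then $0 < |\sigma| < d$, and the word is not in $Q_n$. If
$\sigma = 0$, the word is $bfb^{-1}$ or $b^{-1}fb$ with $1 \neq f \in Q_n$.
So it is enough to show that $Q_n \cap bQ_nb^{-1} = 1$. For $(u, x) \in Q_n$
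we have
$$
b \, (u, x) \, b^{-1} = \bigl( eu + e^2(1 - x), \, x \bigr).
$$
The two summands are supported on $eE_n$ and $e^2E_n$, and the three cosets
$E_n$, $eE_n$, $e^2E_n$ are distinct. Hence this element lies in $Q_n$ only
if $u = 0$ and $x = 1$.
\end{example}

Applying Theorem~\ref{th:main} to $P$ and $Q$ answers the first problem of
the Introduction.

\begin{corollary}\label{co:KW}
Let $p$ and $q$ be primes, equal or not. There is an infinite simple locally
finite group $G$ which is a bicrossed product of a $p$-group and a metabelian
$q$-group of exponent dividing $q^3$. Both factors are locally nilpotent,
whereas $G$ contains every finite group and so is not locally soluble. If
$p \neq q$, one can take $G = \UU$. In particular, every countable locally
finite group then embeds in a locally finite product of a $p$-group and a
$q$-group.
\end{corollary}

There is a consequence for skew braces. A bicrossed product $G$ of $A$ and
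$B$ is the additive group of a skew brace with multiplicative group
$A \times B$ \cite{SV}. A finite skew brace with nilpotent multiplicative
group has soluble additive group \cite{TQ}, and this was shown in \cite{LNG}
to fail for infinite ones. The local form of the statement fails as well,
even when both groups are locally finite:

\begin{corollary}
For every prime $p$ there is a skew brace whose multiplicative group is a
locally finite $p$-group and whose additive group is simple, locally finite
and not locally soluble. There is also a skew brace with additive group $\UU$
whose multiplicative group is locally finite and locally nilpotent.
\end{corollary}

\begin{remark}
The method has two limits. A $2$-ample group has trivial centre, because a
central element $z \neq 1$ gives $aza^{-1} \in \langle z \rangle$ for every
$a$. A $4$-ample group has no non-trivial abelian normal subgroup, because an
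element $z \neq 1$ of such a subgroup gives
$a z a^{-1} z a z^{-1} a^{-1} \in \langle z \rangle$ for every $a$. Thus
Theorem~\ref{th:main} says nothing about the narrower questions in which one
factor is nilpotent or both factors are soluble.
\end{remark}

\section{Bicrossed products of locally nilpotent Lie algebras}\label{se:lie}
For Lie algebras the elementary step can be made explicit. In this section
$k$ is an arbitrary field, $\fsl_n = \fsl_n(k)$, and $\fn_n^+$ and $\fn_n^-$
are the nilpotent subalgebras of strictly upper and strictly lower triangular
matrices. The triple $(\fsl_n, \fn_n^+, \fn_n^-)$ plays the role of a partial
factorization. A matrix lies in $\fn_n^+ + \fn_n^-$ exactly when its diagonal
is zero.

\begin{definition}
A Lie algebra map $\rho : \fsl_n \to \fsl_N$ is \emph{triangular} if
$\rho(\fn_n^+) \subseteq \fn_N^+$ and $\rho(\fn_n^-) \subseteq \fn_N^-$. A
\emph{layering} of a finite dimensional $\fsl_n$-module $W$ is a vector space
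decomposition $W = W_1 \oplus \cdots \oplus W_m$ such that, for all $j$,
$$
\fn_n^+ W_j \subseteq \bigoplus_{i < j} W_i, \qquad
\fn_n^- W_j \subseteq \bigoplus_{i > j} W_i .
$$
An \emph{adapted basis} is obtained by listing any basis of $W_1$, then any
basis of $W_2$, and so on.
\end{definition}

In an adapted basis, $\fn_n^+$ acts by strictly upper triangular matrices and
$\fn_n^-$ by strictly lower triangular ones. The bases of the layers can be
chosen freely, and we use this freedom to change the diagonal. The next lemma
consists of two cases of a theorem of Fillmore \cite{Fil}; the proof is
included to cover all fields.

\begin{lemma}\label{le:diag}
Let $d \in k$ be non-zero.

$(1)$ For each $c \in k$, the matrix $\diag(d, 0)$ is similar to a matrix
with diagonal $(c, \, d - c)$.

$(2)$ The matrix $\diag(d, -d, 0)$ is similar to a matrix with zero diagonal.
\end{lemma}

\begin{proof}
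$(1)$ Put $D = \diag(d, 0)$ and $u = (1, 1)^T$. As $u$ is not an eigenvector,
$u$ and $Du - cu$ form a basis. In this basis the first diagonal entry of $D$
is $c$, and the trace determines the second.

$(2)$ If ${\rm char}(k) \neq 2$, the matrix is similar to
$d(E_{12} + E_{21})$, where the $E_{ij}$ are the $3 \times 3$ matrix units.
If ${\rm char}(k) = 2$, let $J$ be the $3 \times 3$ matrix with all entries
$1$. Then $J$ is an idempotent of rank $1$. So $d(I - J)$ is similar to
$\diag(d, d, 0) = \diag(d, -d, 0)$, and its diagonal is zero.
\end{proof}

The following is the counterpart of Theorem~\ref{th:step}.

\begin{proposition}\label{pr:liestep}
For each $x \in \fsl_n$ there is a triangular map
$\rho : \fsl_n \to \fsl_N$, with $N > 2n$, such that
$\rho(x) \in \fn_N^+ + \fn_N^-$. Moreover, $\rho$ is conjugate under
${\rm GL}_N(k)$ to the block diagonal embedding $y \mapsto \diag(y, y, 0)$.
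\end{proposition}

\begin{proof}
Let $V$ be the natural module, with basis $v_1, \dots, v_n$. Let $W$ be the
direct sum of $V$ and a trivial module with basis $z_1, \dots, z_n$. The
planes $\langle v_i, z_i \rangle$ form a layering of $W$, and the diagonal
block of $x$ on the $i$-th layer is $\diag(x_{ii}, 0)$.

Let $h_1, \dots, h_r$ be the non-zero diagonal entries of $x$, in order, and
put $\sigma_j = h_1 + \cdots + h_j$. Then $\sigma_0 = \sigma_r = 0$, since
$x$ has trace zero. Take a second copy $W'$ of $W$. By
Lemma~\ref{le:diag}(1), we can choose adapted bases so that the diagonal of
$x$ on the layer corresponding to $h_j$ is
$$
(-2\sigma_{j-1}, \ \sigma_{j-1} + \sigma_j) \quad \text{in } W, \qquad
(-\sigma_{j-1} - \sigma_j, \ 2\sigma_j) \quad \text{in } W' .
$$
Indeed, each of these pairs has sum $\sigma_j - \sigma_{j-1} = h_j$. On all
other layers the diagonal is zero. Up to the insertion of zeros, the
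diagonals of $x$ on $W$ and on $W'$ are therefore
\begin{gather*}
(\sigma_0 + \sigma_1, \ -2\sigma_1, \ \sigma_1 + \sigma_2, \ \dots, \
-2\sigma_{r-1}, \ \sigma_{r-1} + \sigma_r), \\
(-\sigma_0 - \sigma_1, \ 2\sigma_1, \ -\sigma_1 - \sigma_2, \ \dots, \
2\sigma_{r-1}, \ -\sigma_{r-1} - \sigma_r).
\end{gather*}
These two sequences are negatives of each other. So if $d_1, \dots, d_s$ are
the non-zero diagonal entries of $x$ on $W$, in order, then those on $W'$ are
$-d_1, \dots, -d_s$. Let $w_1, \dots, w_s$ and $w'_1, \dots, w'_s$ be the
basis vectors at which they occur.

Let $M$ be the direct sum of $W$, $W'$ and a trivial module with basis
$t_1, \dots, t_s$. Decompose $M$ into the spaces
$M_l = \langle w_l, w'_l, t_l \rangle$ and the lines spanned by the remaining
basis vectors of $W$ and $W'$. Order these summands as follows. For
$l = 1, \dots, s$ in turn, list the unlisted lines of $W$ which precede
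$w_l$, then the unlisted lines of $W'$ which precede $w'_l$, and then $M_l$.
At the end list the remaining lines of $W$ and then those of $W'$. Lines are
always listed in their given order.

Each summand contains at most one basis vector of $W$ and at most one of
$W'$, and the orders of both bases are respected. Hence this decomposition is
a layering of $M$. The diagonal block of $x$ on each line is zero. Since
$w_l$, $w'_l$ and $t_l$ lie in three different direct summands of the module
$M$, the diagonal block on $M_l$ is $\diag(d_l, -d_l, 0)$. By
Lemma~\ref{le:diag}(2), there is an adapted basis of $M$ in which $x$ has
zero diagonal. Let $\rho$ be the representation on $M$ written in this basis.
It is triangular, and $M$ is the direct sum of two copies of $V$ and a
non-zero trivial module, as required.
\end{proof}

The answer to the second problem of the Introduction now follows by
recursion.

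\begin{theorem}\label{th:lie}
Over every field there is a simple locally finite Lie algebra $L$, not
locally soluble, which is a bicrossed product of two locally nilpotent
subalgebras.
\end{theorem}

\begin{proof}
Composites of triangular maps are triangular, and a triangular map sends
matrices with zero diagonal to matrices with zero diagonal. Apply
Proposition~\ref{pr:liestep} successively to the images of the elements of a
basis of $\fsl_n$. We get a triangular embedding $\fsl_n \to \fsl_N$ whose
whole image lies in $\fn_N^+ + \fn_N^-$ and consists of singular matrices.
Starting with $n_1 = 3$ and repeating, we obtain a chain of such embeddings
$$
\fsl_{n_1} \longrightarrow \fsl_{n_2} \longrightarrow \fsl_{n_3}
\longrightarrow \cdots
$$
Let $L$ be its union, and put $\mathfrak{a} = \bigcup_i \fn_{n_i}^+$ and
$\mathfrak{b} = \bigcup_i \fn_{n_i}^-$. Then $L$ is locally finite, and it is
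not locally soluble because it contains $\fsl_3$. The subalgebras
$\mathfrak{a}$ and $\mathfrak{b}$ are locally nilpotent and intersect
trivially. Their sum is $L$, since
$\fsl_{n_i} \subseteq \fn_{n_{i+1}}^+ + \fn_{n_{i+1}}^-$.

Finally, a non-zero element of $\fsl_{n_i}$ is a non-zero singular matrix in
$\fsl_{n_j}$ for every $j > i$, so it is not scalar there. For $N \geq 3$,
every proper ideal of $\fsl_N$ consists of scalar matrices. Hence a non-zero
ideal of $L$ contains $\fsl_{n_j}$ for all large $j$, and $L$ is simple.
\end{proof}

As Lie algebras are Leibniz algebras, the same $L$ is a counterexample for
the bicrossed products of Leibniz algebras defined in \cite{AM}.

\begin{remark}
For associative algebras, sums of two locally nilpotent subalgebras which are
not nil go back to Kelarev \cite{Kel} and Salwa \cite{Sal}. In characteristic
$0$ no such sum is locally finite, so Theorem~\ref{th:lie} has no associative
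analogue there. Indeed, a locally finite algebra which is not nil contains an
idempotent $e \neq 0$. Suppose that $e = a + b$ with $a$ and $b$ nilpotent.
On the finite dimensional algebra generated by $a$ and $b$, left
multiplication by $e$ is then a non-zero projection of trace zero, which is
impossible in characteristic $0$.
\end{remark}

\end{document}
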